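\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FQ}{F_{\Q}^*}
\newcommand{\Hdr}{H_{\mathrm{dR}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lf}{\mathrm{L}}
\newcommand{\Lmod}[1]{\mathrm{L}_{\mathrm{mod},#1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tM}{\widetilde M}
\newcommand{\pair}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Li}{Li}
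\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\newcommand{\reg}{\operatorname{reg}_p}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The syntomic regulator for $K_{2n}$ of curves]
{The syntomic regulator for $K_{2n}$ of curves with arbitrary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve over a $p$-adic field, with any type of reduction, and
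let $F$ be its function field. For every $n\ge2$ we determine the syntomic
regulator of the elements of $K_{2n}^{(n+1)}(C)$ and $K_{2n}^{(n+1)}(F)$
given by polylogarithmic symbols, with no integrality condition on the
symbols. The formulae involve Vologodsky integrals of $p$-adic
polylogarithms, or a ``multiple index''. For $n=2$ and good reduction this
settles a conjecture of Besser and de Jeu, one of whose formulae needs a
correction. Using a theorem of Bolbachan we also obtain a formula valid for
every element of $K_4^{(3)}(F)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $K$ of $\Qp$ (Notation~\ref{not} allows some larger
fields), and a smooth, proper, geometrically irreducible curve $C/K$ with
function field $F$. We write $K_m^{(j)}$ for the part of $K_m\otimes\Q$ of
Adams weight $j$. For $n\ge2$ the syntomic regulator of Nekov\'a\v r and
Nizio\l~\cite{NN} gives maps
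\[
\reg:K_{2n}^{(n+1)}(C)\to\Hdr^1(C),\qquad
\reg:K_{2n}^{(n+1)}(F)\to\Hdr^1(F)=\varinjlim\Hdr^1(U),
\]
where $U$ runs through the non-empty open subsets of $C$. They are the
\'etale regulators followed by the inverse of the Bloch--Kato exponential,
so no model of $C$ is involved. Our aim is to find $\reg(\beta)\cup\omega$
for all forms $\omega$ of the second kind on $C$.

For $K_2$ and good reduction the answer is the formula of Coleman and
de~Shalit~\cite{CdS}, by a theorem of Besser~\cite{Be00b}. Besser later
allowed bad reduction, for $\omega$ killed by the monodromy
operator~\cite{Be21}. For $n=2$ the problem was solved by Besser and
de~Jeu~\cite{BdJ} when $C$ has good reduction and $\beta$ is built from
symbols $[g]_2\otimes f$ in which $f$, $g$ and $1-g$ are units in the local
ring $\cO\subset F$ of the special fibre. They conjectured that the
condition on the symbols is superfluous \cite[Conjecture~1.15]{BdJ}. (We
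use the numbering of the arXiv version.) We know of no earlier formula of
this kind for $n\ge3$, or for $n=2$ and bad reduction. The complex
counterparts are in \cite{dJ96,dJ00}, and the case of fields is studied in
\cite{BdJ03}. Here we remove the restrictions on the symbols, on the
reduction and on $n$.

Elements will be described by de Jeu's complex \cite[Section~3]{dJ95}
\[
\cM_{(n+1)}(F):\ M_{n+1}(F)\to M_n(F)\otimes\FQ\to
M_{n-1}(F)\otimes{\textstyle\bigwedge^2}\FQ\to\cdots,
\]
which starts in degree $1$. Here $\FQ=F^*\otimes\Q=M_1(F)$, the space
$M_k(F)$ is spanned by symbols $[g]_k$ with $g$ in
$F^\flat=F\setminus\{0,1\}$, and $[g]_1=1-g$. The differential is induced
by $[g]_k\mapsto[g]_{k-1}\otimes g$. By a \emph{cocycle} we mean an element
\begin{equation}\label{cocycle}
\alpha=\sum_i[g_i]_n\otimes f_i\quad\text{with}\quad
\sum_i[g_i]_{n-1}\otimes(g_i\wedge f_i)=0 .
\end{equation}
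De Jeu constructs a map $H^2(\cM_{(n+1)}(F))\to K_{2n}^{(n+1)}(F)$. For
$n=2$ this is unconditional, while for general $n$ it relies on the
Beilinson--Soul\'e conjecture. To avoid that conjecture we speak of
elements $\beta$ \emph{attached} to $\alpha$ (Definition~\ref{attached}).
When de Jeu's map is defined, the image of $\alpha$ is such an element. The
construction contains a free choice of sign, depending only on $n$, which
we fix in~\eqref{sign}.

Choose a branch of the logarithm. Integrals are taken in the sense of
Vologodsky~\cite{Vol}; for good reduction they are Coleman integrals. With
Coleman's polylogarithms~\cite{Col} we put
\begin{equation}\label{Ldef}
\begin{split}
\Lf_k(z)&=\int_0^z\log^{k-1}(x)\dlog(1-x)
=\sum_{j=0}^{k-1}(-1)^{k-j}\frac{(k-1)!}{j!}\log^j(z)\Li_{k-j}(z),\\
\Lmod k(z)&=\Lf_k(z)-\frac1k\log^{k-1}(z)\log(1-z).
\end{split}
\end{equation}
For $k=2$ these are the functions used in \cite{BdJ}. The integral of a
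form over a divisor $\sum m_yy$ of degree zero is $\sum m_yG(y)$, where $G$
is a primitive. Values at singular points are explained in
Section~\ref{sec:int}. Our first result concerns the complete curve.

\begin{theorem}\label{thm1}
Let $n\ge2$ and let $\omega$ be a holomorphic form on $C$.
\begin{enumerate}
\item There is a linear map $\Psi_\omega:M_n(F)\otimes\FQ\to K$, zero on
coboundaries, with
\[
\Psi_\omega([g]_n\otimes f)=n\int_{(f)}\Lf_n(g)\,\omega .
\]
On a cocycle \eqref{cocycle} it is also given by
\[
\Psi_\omega(\alpha)=(-1)^n\sum_i\int_{(1-g_i)}\log(f_i)\log^{n-1}(g_i)\,\omega .
\]
\item If $\beta$ is in $K_{2n}^{(n+1)}(C)$ and its restriction to $F$ is
attached to $\alpha$, then $\reg(\beta)\cup\omega=\Psi_\omega(\alpha)$.
\end{enumerate}
\end{theorem}

In contrast with \cite[Theorem~1.9]{BdJ}, nothing here has to be defined
over a number field. To treat the function field, fix for each form
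$\omega$ of the second kind a primitive $F_\omega$, and for $\eta$ in
$\Hdr^1(F)$ put
\begin{equation}\label{cup}
\eta\cup\omega=-\sum_y\Res_y(F_\omega\,\eta),
\end{equation}
with $y$ running through the geometric points of $C$. This extends the cup
product on $\Hdr^1(C)$. It amounts to applying first the canonical
projection onto $\Hdr^1(C)$ of \cite{Be00b,Be05}.

\begin{theorem}\label{thm2}
Let $\omega$ be holomorphic. There is a linear map $\Psi'_\omega$ on
$M_n(F)\otimes\FQ$, zero on coboundaries, with
\[
\Psi'_\omega([g]_n\otimes f)=n\int_{(f)}\Lf_n(g)\,\omega
-n\sum_y\ord_y(f)F_\omega(y)\Lmod n(g(y)).
\]
If $\beta$ in $K_{2n}^{(n+1)}(F)$ is attached to $\alpha$, then
$\reg(\beta)\cup\omega=\Psi'_\omega(\alpha)$.
\end{theorem}

Holomorphic forms see only half of $\Hdr^1(C)$. For the other half we
define in Section~\ref{sec:loc} a local \emph{multiple index}
$\pair{F_1,\dots,F_n;H}_y$, a substitute for $\Res_y F_1\cdots F_n\,\dd H$
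in the presence of logarithms. For $n=1$ it is the double index of
\cite{Be00b}, and for $n=2$ the triple index of \cite{BdJ}. It yields a
linear form $T_\omega$ on $(\FQ)^{\otimes(n+1)}$,
\begin{equation}\label{Tdef}
T_\omega(h\otimes a_1\otimes\dots\otimes a_n)=
\sum_y\pair{\log a_1,\dots,\log a_n;\int F_\omega\dlog h}_y .
\end{equation}

\begin{theorem}\label{thm3}
Let $\omega$ be of the second kind. There is a linear map $\Psi''_\omega$
on $M_n(F)\otimes\FQ$, zero on coboundaries, with
\[
\Psi''_\omega([g]_n\otimes f)=T_\omega\big((1-g)\otimes g^{\otimes(n-1)}\otimes f\big).
\]
If $\beta$ in $K_{2n}^{(n+1)}(F)$ is attached to $\alpha$, then
$\reg(\beta)\cup\omega=\Psi''_\omega(\alpha)$.
\end{theorem}

Let $\tM_k(F)$ be the quotient of $M_k(F)$ by the elements
$[g]_k+(-1)^k[g^{-1}]_k$. The quotient complex
\[
\widetilde\cM_{(3)}(F):\ \tM_3(F)\to\tM_2(F)\otimes\FQ\to{\textstyle\bigwedge^3}\FQ
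\]
has the same $H^2$ as $\cM_{(3)}(F)$ \cite[Section~2.4.2]{BdJ}. The case
$n=2$ of the next theorem therefore computes the regulator on it.

\begin{theorem}\label{thm4}
\textup{(1)} Let $\omega$ be of the second kind. The rule
\[
[g]_n\otimes f\mapsto\frac n{n+1}\,
T_\omega\Big(\big((1-g)\otimes g-g\otimes(1-g)\big)\otimes g^{\otimes(n-2)}\otimes f\Big)
\]
defines a linear map $\Psi'''_\omega$ on $\tM_n(F)\otimes\FQ$. Its value on
the image of a cocycle $\alpha$ is $\Psi''_\omega(\alpha)$.

\textup{(2)} For holomorphic $\omega$, the rule sending $[g]_n\otimes f$ to
\[
\Psi'_\omega([g]_n\otimes f)+\frac n{n+1}\Big(
\int_{(g)}\log(f)\log^{n-2}(g)\log(1-g)\,\omega
-\int_{(f)}\log^{n-1}(g)\log(1-g)\,\omega\Big)
\]
has the same two properties.
\end{theorem}

Specializing, we settle \cite[Conjecture~1.15]{BdJ}.

\begin{corollary}\label{conj}
Suppose $C$ has good reduction. Theorems~1.9, 1.11, 1.12 and~1.13(1) of
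\cite{BdJ} remain true, for the rigid syntomic regulator used there, when
$\cO$ is replaced by $F$ and the model by $C$. So does Theorem~1.13(2),
provided that its formula is changed to
\begin{equation}\label{corrected}
\begin{split}
[g]_2\otimes f\mapsto{}&-\frac23\Big(\int_{(1-g)}\log(g)F_\omega\dlog f
-\int_{(g)}\log(1-g)F_\omega\dlog f\Big)\\
&-\frac43\sum_y\ord_y(f)F_\omega(y)\Lmod2(g(y)).
\end{split}
\end{equation}
\end{corollary}

\begin{remark}
The formula in the arXiv version of \cite[Theorem~1.13(2)]{BdJ} is minus
the first line of \eqref{corrected}. On cocycles without boundary it
therefore gives the negative of the other formulae of that paper. This
discrepancy is already present over $\cO$.
\end{remark}

For $K_4$ we can go beyond the image of de Jeu's map. Bolbachan~\cite{Bol}
has given an explicit isomorphism between $K_4^{(3)}(F)$ and $H^2$ of
Goncharov's complex $B_3(F)\to B_2(F)\otimes\FQ\to\bigwedge^3\FQ$. Only the
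following theorem depends on it.

\begin{theorem}\label{thm5}
Let $\beta$ be any element of $K_4^{(3)}(F)$, and let
$\sum_i\{g_i\}_2\otimes f_i$ represent it under Bolbachan's isomorphism.
Then, for all $\omega$ of the second kind and with a universal sign,
\[
\reg(\beta)\cup\omega=\pm\frac12\,\Psi'''_\omega\Big(\sum_i[g_i]_2\otimes f_i\Big).
\]
\end{theorem}

This determines the regulator on the whole of $K_4^{(3)}(C)$, whatever the
reduction. For $n\ge3$ we do not prove that every element is attached to a
cocycle.

The proofs do not use syntomic complexes. A cocycle gives a Yoneda product
of two extensions of mixed Tate sheaves, and we compute along the bottom of
the following diagram, which commutes up to sign.
\[
\xymatrix{
\{\text{cocycles}\}\ar@{.>}[r]\ar[d]_\epsilon&
K_{2n}^{(n+1)}(F)\ar[r]^-{\reg}\ar[d]^{\ch}&\Hdr^1(F)\ar@{=}[d]\\
\varinjlim H^1(U,\cZ)\ar[r]^-\delta&
\varinjlim H^2(U,\Qp(n+1))\ar[r]^-r&\Hdr^1(F)}
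\]
On the de Rham side the two extensions combine into one connection, and the
regulator measures its failure to respect Frobenius slopes
(Section~\ref{sec:reg}). The sum of the local monodromy operators detects
this failure, and it is computed by multiple indices
(Sections~\ref{sec:glob} and~\ref{sec:formula}). The view of polylogarithms
as extensions by symmetric powers of a Kummer sheaf, made rigid by their
behaviour at $0$, is due to Beilinson and Deligne \cite{BD,HW}. Over
$\mathbb C$, reciprocity laws were derived from the relation among the
local monodromies by Horozov~\cite{Hor}.

\begin{notation}\label{not}
$K$ is a complete discretely valued field of characteristic zero with
residue field $\kappa\subseteq\overline{\mathbb F}_p$, and $\log p\in K$.
If $\kappa$ is infinite we assume, as in \cite{BdJ}, that $C$ has good
reduction, and we use Coleman integration. All results above hold in this
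generality.

$U=C\setminus Z$ is an affine open subset on which $\omega$ is regular, $b$
is a point of $U$, and $V$ is a finite-dimensional subspace of
$\cO(U)^*\otimes\Q$. We shrink $U$ and enlarge $V$ as needed. All
constructions commute with finite extensions of $K$ and are Galois
equivariant, so we assume that $b$ and the points of $Z$ are rational.
Cohomology of $p$-adic sheaves is continuous \'etale cohomology.
\end{notation}

\section{$K$-theory}

\subsection{The complexes}
We recall what we need from \cite[Sections~2 and~3]{dJ95}; for $n=2$ see
also \cite[Section~2.4]{BdJ}. Let $X=\PP^1\setminus\{t=1\}$ and
$\square=\{0,\infty\}$. For a finite set $S\subset F^\flat$, let $X_F^\loc$
be the complement in $X_F$ of the points $t=u$, $u\in S$. The divisors
$t_j=u$ stratify $X_F^n$. This gives a spectral sequence in multi-relative
$K$-theory
\begin{equation}\label{ss}
E_1^{s,q}=\coprod K_{n+2-s-q}^{(n+1-s)}\big((X_F^\loc)^{n-s};\square^{n-s}\big)
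\Longrightarrow K_{2n+2-s-q}^{(n+1)}(F),
\end{equation}
the coproduct being over the strata of codimension $s$. One passes to the
limit over~$S$.

The symbol $[g]_k$ lies in $K_k^{(k)}((X_F^\loc)^{k-1};\square^{k-1})$. It
is pulled back along $g$ from a universal element over
$\PP^1\setminus\{0,1,\infty\}$, and it is alternating in the coordinates.
Its boundary along $t_j=u$ is $\pm[g]_{k-1}$ for $u=g$, and zero otherwise.
The group $(1+I)^*=K_1^{(1)}(X_F^\loc;\square)$ is spanned by the functions
$\prod_u((t-u)/(t-1))^{m_u}$ with $\prod_uu^{m_u}=1$. The space $M_k(F)$ is
the span of the $[g]_k$ modulo iterated products of lower symbols with
$(1+I)^*$.

The symbols and these products span a subcomplex of the row $q=1$ of
\eqref{ss}, and $\cM_{(n+1)}(F)$ is a quotient of its alternating part. For
$s=1$, an alternating element with components $x_u$ on the divisors $t_1=u$
maps to $\pm\sum_ux_u\otimes u$.

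\begin{definition}\label{attached}
An element $\beta$ of $K_{2n}^{(n+1)}(F)$ is \emph{attached} to the cocycle
$\alpha$ if it lies in the step $s\ge1$ of the filtration given by
\eqref{ss}, and its class in $E_\infty^{1,1}$ is represented by an
alternating element of the above subcomplex that lifts $\alpha$.
\end{definition}

For $n=2$ exactly one element is attached to $\alpha$, namely its image
under the map of \cite[Section~2.4.2]{BdJ}.

Applying the maps $[g]_k\mapsto[g]_{k-1}\otimes g$ to the condition in
\eqref{cocycle}, we see that for a cocycle and $0\le k\le n-1$,
\begin{equation}\label{symm}
\sum_i[g_i]_{n-k}\otimes g_i^{\otimes k}\otimes f_i
\quad\text{is symmetric in its last $k+1$ factors.}
\end{equation}
We write $\sigma(\alpha)=\sum_i(1-g_i)\otimes g_i^{\otimes(n-1)}\otimes f_i$
for the tensor with $k=n-1$. It is well defined for every $\alpha$ in
$M_n(F)\otimes\FQ$.

\subsection{The \'etale realization}
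Let $0\to\Qp(1)\to\cK\to V\otimes\Qp\to0$ be the extension of sheaves on
$U$ whose class is the Kummer map $V\to H^1(U,\Qp(1))$. Put
\[
\cB_k=\cK^{\otimes k}(1),\qquad\cZ=\cB_n/\Qp(n+1).
\]
Let $\pr_j:\cB_k\to V\otimes\cB_{k-1}$ be the projection in the $j$-th
factor; for $k=n$ it factors through $\cZ$. Let
$\delta:H^1(U,\cZ)\to H^2(U,\Qp(n+1))$ be the boundary map.

\begin{proposition}\label{real}
For $U$ small enough and $V$ large enough the following hold.
\begin{enumerate}
\item There are classes $\pol_k(g)$ in $H^1(U,\cB_{k-1})$, induced by
universal classes on $\PP^1\setminus\{0,1,\infty\}$, that satisfy the
relations of $M_k(F)$. The class $\pol_1(g)$ is the Kummer class of $1-g$,
and $\pr_j\pol_k(g)=g\otimes\pol_{k-1}(g)$ for all $j$.
\item For a cocycle $\alpha$ there is a unique $\epsilon(\alpha)$ in
$H^1(U,\cZ)$ with $\pr_j\epsilon(\alpha)=\sum_if_i\otimes\pol_n(g_i)$ for
all $j$. If $\alpha$ is a coboundary, then $\delta\epsilon(\alpha)=0$.
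\item If $\beta$ is attached to $\alpha$, its \'etale Chern character is
$\ch(\beta)=\pm\delta\epsilon(\alpha)$, with a sign depending only on $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $K$-theory commutes with filtered colimits, the finitely many
elements and relations involved are defined for one $S$ and over one $U$.
We may assume that $u$, $1-u$ and $u-u'$ are units on $U$ for $u\ne u'$ in
$S$, and that $u$ and $1-u$ lie in $V$. The Chern character commutes with
pullbacks, products and localization sequences, and with the Gysin maps of
our strata, whose normal bundles are trivial \cite[Appendix~B]{HW}. So it
maps \eqref{ss} to its \'etale analogue.

The fibres of $(X_U^\loc;\square)\to U$ have cohomology only in degree $1$.
With coefficients $\Qp(1)$ it forms an extension $\cH$ of $\Qp^S$ by
$\Qp(1)$. The function $(t-u)/(t-1)$ has values $u$ and $1$ at $0$ and
$\infty$. Hence, with the appropriate sign for the inclusion of $\Qp(1)$,
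the sheaf $\cH$ is the pullback of $\cK$ along $\Qp^S\to V\otimes\Qp$. The
direct image of $(X_U;\square)$, filtered by supports, is
$[\cH\to\Qp^S][-1]$ with its stupid filtration. By the K\"unneth formula,
the \'etale spectral sequence therefore maps to the hypercohomology
spectral sequence of
\[
\cE^\bullet=[\cK\to V\otimes\Qp]^{\otimes n}(1):\quad
\cB_n\to\bigoplus_{j=1}^nV\otimes\cB_{n-1}\to\cdots .
\]
This complex resolves $\Qp(n+1)$, and the map is the identity on abutments.
Because of the shift, alternating elements become symmetric ones.

An element of $(1+I)^*$ gives a section of $\cH$ whose image in
$V\otimes\Qp$ is zero. As $H^0(U,\Qp(1))=0$, its image in $\cK$ is zero, so
products with $(1+I)^*$ die. The images of the $[g]_k$, multiplied by signs
depending only on $k$, now satisfy (1).

All $\cE^s$ are successive extensions of sheaves $\Qp(k)$ with $k\ge1$, so
$H^0(U,\cE^s)=0$. Since $\cZ=\ker(\cE^1\to\cE^2)$, it follows that
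\[
H^1(U,\cZ)=\ker\big(H^1(U,\cE^1)\to H^1(U,\cE^2)\big).
\]
The element prescribed in (2) lies in this kernel by (1) and
\eqref{cocycle}. For $\alpha=[g]_n\otimes g$ it is the image of
$\pol_{n+1}(g)$. This proves (2). It also follows that $E_1^{2,0}=0$ for
$\cE^\bullet$, and that $\pm\delta\epsilon$ is the only class represented
by a given $\epsilon$ in this kernel. An alternating lift of $\alpha$ maps
to $\pm\epsilon(\alpha)$, whence (3).
\end{proof}

\section{Vologodsky integration}\label{sec:int}

We use the algebra of Vologodsky functions on $U$; see
\cite[Theorem~B]{Vol}, \cite[Section~2]{Be05} and \cite{KL}. It contains
$\cO(U)$ and the logarithms of units, it is functorial, and primitives
exist in it and are unique up to a constant. At a point $y$ of $C$ with
local parameter $z$, such a function has an expansion in $K((z))[\log z]$,
which determines it. The derivation $\partial_y=\partial/\partial\log z$ of
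this ring commutes with $\dd$ and does not depend on $z$.

Let $c_z$ be the coefficient of $z^0\log^0z$. It is multiplicative on
$K[[z]][\log z]$, and $c_z(\log f)=\log\bar f$, where $\bar f$ is the
leading coefficient of $f$. If $\dd G$ lies in $K[[z]][\log z]\,\dd z$,
then $G$ lies in $K+zK[[z]][\log z]$. In that case $G(y)=c_z(G)$ does not
depend on $z$, and $(\partial_yG)(y)=0$. This covers the integrals in
Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm4}(2); in \eqref{corrected} one
uses $c_z$, as in \cite{BdJ}. It also covers $\Lmod k$ at every point of
$\PP^1$, because
\[
\dd\Lmod k=\tfrac{k-1}k\log^{k-2}(z)\big(\log(z)\dlog(1-z)-\log(1-z)\dlog z\big).
\]
Coleman's relation $\Li_k(z)+(-1)^k\Li_k(1/z)=-\log^k(z)/k!$
\cite[Proposition~6.4]{Col} gives
\begin{equation}\label{inv}
\Lf_k(z)+(-1)^k\Lf_k(1/z)=\tfrac1k\log^kz,\qquad
\Lmod k(z)+(-1)^k\Lmod k(1/z)=0.
\end{equation}

Let $A$ be the endomorphism algebra of the fibre functor at $b$ on
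unipotent connections on $U$, and let $I$ be its augmentation ideal.
Unipotent connections are the same as finite-dimensional left $A$-modules
killed by a power of $I$. As $U$ is an affine curve, $A$ is the algebra of
non-commutative power series on any lift of a basis of $I/I^2$. We write
connections on trivial bundles as $\dd-\Omega$. The duality between
$\Hdr^1(U)$ and $I/I^2$ is normalized so that $ae=\eta(a)e'$ for $a\in I$
when $\Omega e=\eta e'$ and $\Omega e'=0$.

Horizontal sections will have Vologodsky functions as coefficients.
Evaluation at $b$ identifies the space of these with the fibre, and
expansion at $y$ identifies it with the space of solutions over
$K((z))[\log z]$. Thus $\partial_y$ defines an element $N_y$ of $I$, and
$\eta(N_y)=\Res_y\eta$. By the residue theorem,
\begin{equation}\label{theta}
\theta=\sum_{y\in Z}N_y\quad\text{lies in }I^2.
\end{equation}

For a de Rham representation $W$ of $G_K$ put $D(W)=D_{\mathrm{dR}}(W)$.
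Such a $W$ is potentially semistable. Through the branch of the logarithm,
the slope decomposition of $D_{\mathrm{pst}}(W)$ gives a grading of
$D(W)\otimes\overline K$, which descends to $K$. We call minus the slope
the \emph{degree}, so that $D(\Qp(k))$ has degree $k$. The grading is
functorial and compatible with tensor products and duals.

Let $A^\et\supset I^\et$ be the analogues of $A\supset I$ for unipotent
$\Qp$-sheaves on $U_{\overline K}$. We use the following comparison
theorem.

\begin{theorem}[Andreatta--Iovita--Kim \cite{AIK}; see also \cite{DN}]\label{comp}
The representations $A^\et/(I^\et)^m$ are de Rham. There are compatible
isomorphisms of filtered algebras $D(A^\et/(I^\et)^m)\simeq A/I^m$, which
on $I/I^2$ are dual to the comparison isomorphism for $H^1$. If $C$ has a
semistable model in which $Z\cup\{b\}$ extends to disjoint sections through
the smooth locus, then these representations are semistable, and their
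Frobenius is the one given by unipotent log isocrystals on the special
fibre.
\end{theorem}

One loses nothing by assuming here that the genus is at least $2$. Indeed,
pulling back to a cover (with good reduction if $\kappa$ is infinite)
multiplies both sides of each of our formulae by the same non-zero integer.

The filtration on $A$ is the Hodge filtration \cite{Hain}, for which an
iterated integral of $k$ forms with logarithmic poles vanishes on
$\Fil^{1-k}A$. By the theorem $A$ is also graded, and the degrees of
$I/I^2$ lie in $[0,1]$.

\begin{lemma}\label{degN}
Each $N_y$ is homogeneous of degree $1$.
\end{lemma}

\begin{proof}
Extend $K$ and take a strictly semistable model as in Theorem~\ref{comp}.
Suppose first that $\log\pi=0$ for a uniformizer $\pi$, and use $\pi$ to
identify unipotent connections with log isocrystals. The solutions over
$K((z))[\log z]$ form the fibre functor of nearby cycles at the reduction
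of $y$ \cite[Section~3]{Vol}. Take for $z$ a coordinate on the residue disc
and lift Frobenius by $\phi(z)=z^p$. Then
$\partial_y\phi^*=p\,\phi^*\partial_y$, so Frobenius multiplies the
endomorphism $\partial_y$ of this functor by $p^{-1}$.

The isomorphism with the fibre at $b$ that turns $\partial_y$ into $N_y$ is
fixed by Frobenius. For Vologodsky integration this is one of its defining
properties; see \cite[1.22]{Vol} and \cite{KL}. For Coleman integration the
dual graph is a tree. The isomorphism is then composed of the Frobenius
invariant paths on the components \cite{Be02}, glued over the annuli
$zz'=\pi$ by $\log z+\log z'=0$, so it is again fixed. Hence $N_y$ has
slope $-1$.

Modulo $I^m$, both $N_y$ and the projectors of the grading are polynomials
in $\log p$. We have treated infinitely many values of $\log p$, so the
result holds for all.
\end{proof}

\section{Regulators}\label{sec:reg}

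If $W$ is de Rham and $\Fil^0D(W)=0$, then
$H^1(G_K,B_{\mathrm{dR}}^+\otimes W)=0$ by Tate's theorem. So every
extension $P$ of $\Qp$ by $W$ is de Rham. This applies to
$W=H^1(U_{\overline K},\Qp(w))$ with $w\ge3$, for which $D(W)=\Hdr^1(U)$
has degrees in $[w-1,w]$. The element $1$ then has a unique lift
$\psi_{\Fil}$ in $\Fil^0D(P)$, and a unique lift $\psi_0$ of degree $0$.
The latter is fixed by Frobenius, and it is killed by the monodromy
operator because degree $1$ does not occur. Hence
$P\mapsto\psi_{\Fil}-\psi_0$ is, up to sign, the inverse of the exponential
of \cite{BK}. Since $H^2(U_{\overline K},\Qp)=0$, the Hochschild--Serre
spectral sequence gives
\[
r:H^2(U,\Qp(w))\to H^1(G_K,W)\to\Hdr^1(U).
\]
The syntomic regulator is compatible with the \'etale regulator and the
exponential \cite[Theorem~A]{NN}, so $\reg=\pm r\circ\ch$. Using
Proposition~\ref{real}(3), we choose the sign of the identification of the
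abutment in \eqref{ss} (compare \cite[Section~2.1]{BdJ}) so that
\begin{equation}\label{sign}
\reg(\beta)=(-1)^{n+1}\,r(\delta\epsilon(\alpha))
\quad\text{for $\beta$ attached to $\alpha$.}
\end{equation}

\begin{definition}
A \emph{Tate sheaf} is a lisse $\Qp$-sheaf $\cV$ on $U$ with a finite
decreasing filtration such that $\cV^k/\cV^{k+1}$ is a sum of copies of
$\Qp(k)$, and the extension $\cV^k/\cV^{k+2}$ is given by a matrix of
Kummer classes of elements of $\cO(U)^*\otimes\Qp$.
\end{definition}

Tate sheaves are stable under sums, tensor products and duals. By the first
remark of this section and induction, the stalk of $\cV$ at $b$ is de Rham.
Let $D(\cV)$ be its image under $D$. By Theorem~\ref{comp} this is a
filtered and graded $A$-module, hence a connection. The filtration
$D(\cV^k)$ has two splittings. One is by degree. The other is by the
subspaces $D_k=\Fil^{-k}D(\cV^k)$. We choose the basis $\bt$ of $D(\Qp(1))$
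so that the Kummer class of a unit $a$ corresponds to $\dlog(a)\,\bt$.

\begin{lemma}\label{conn}
The connection $D(\cV)$ is $\dd-\Omega$ on the trivial bundle with fibre
$\bigoplus D_k$. Here $\Omega$ maps $D_k$ to $D_{k+1}\otimes\Omega^1(U)$,
and is obtained by applying $\dlog$ to the matrix of $\cV^k/\cV^{k+2}$.
\end{lemma}

\begin{proof}
The connection $\dd-\Omega$ gives a second action of $A$ on
$\bigoplus D_k$. Its matrix coefficients from $D_k$ to $D_{k+m}$ are
iterated integrals of $m$ logarithmic forms, so it too respects the Hodge
filtrations. Under either action an element of $\Fil^{-1}I$ maps $D_k$ to
$\Fil^{-k-1}D(\cV^{k+1})=D_{k+1}$. The two actions induce the same maps
between consecutive graded pieces, so they agree on $\Fil^{-1}I$. This
space surjects onto $I/I^2$, hence generates $A$ topologically.
\end{proof}

Now consider two exact sequences of Tate sheaves
\[
0\to\Qp(w)\to\cB\to\cZ\to0,\qquad0\to\cZ\to\cE\to\Qp\to0,
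\]
where the graded pieces of $\cZ$ have $0<k<w$. Let $\xi$ in $H^2(U,\Qp(w))$
be the boundary of the class of $\cE$. The matrices $\Omega$ of $\cB$ and
$\cE$ together define a connection
\[
\widetilde D=Ke_0\oplus D(\cB).
\]
It contains $D(\cB)$, and its quotient by $D(\Qp(w))=Ke_w$ is $D(\cE)$.
Each $a$ in $I$ therefore induces a map $D(\cE)\to D(\cB)$.

\begin{proposition}\label{key}
Let $a$ in $I$ be homogeneous of degree $d$, and write $x_0$ for the
coefficient of $e_0$ in $x$. Then the map
\[
D(\cE)\to D(\cB),\qquad x\mapsto ax-r(\xi)(a)\,x_0\,e_w
\]
is homogeneous of degree $d$.
\end{proposition}

\begin{proof}
We use a form of Grothendieck's torsor of blended extensions. Write
$\pi_1(U,b)=\Gamma\rtimes G_K$. This group computes the cohomology of the
affine curve $U$, and we identify sheaves with their stalks. An element $a$
of $I^\et$ induces maps $\cE\to\cZ$ and $\cZ\to\cB$. Let $\mathcal P$ be
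the set of continuous linear maps $\psi:I^\et\to\Hom(\cE,\cB)$ such that
\begin{itemize}
\item $\psi(a)$ lifts $a:\cE\to\cZ$ and extends $a:\cZ\to\cB$;
\item $\psi(aa')$ is the composition of $a':\cE\to\cZ$ and $a:\cZ\to\cB$.
\end{itemize}
On a set of free generators of $A^\et$ one may prescribe $\psi$ subject
only to the first condition. So $\mathcal P$ is a $G_K$-equivariant torsor
under $W=\Hom(I^\et/(I^\et)^2,\Qp(w))$.

We claim that its class is the image of $\xi$ in $H^1(G_K,W)$. Choose
$\psi$ in $\mathcal P$ and $e$ in $\cE$ lifting $1$. For $\tau$ in $G_K$
let $c(\tau)$ be the lift of $\tau e-e$ under a fixed linear section of
$\cB\to\cZ$. For $\gamma$ in $\Gamma$ put
$c(\gamma\tau)=\psi(\gamma-1)e+\gamma c(\tau)$. Then $\xi$ is represented
by $\xi(x,x')=xc(x')-c(xx')+c(x)$. The conditions on $\psi$ make
$c|_\Gamma$ a cocycle, so $\xi(\gamma,x')=0$ for $\gamma$ in $\Gamma$. For
a $2$-cocycle with this property the Hochschild--Serre class is
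$\tau\mapsto(\gamma\mapsto\xi(\tau,\tau^{-1}\gamma\tau))$. Now
\begin{align*}
\xi(\tau,\tau^{-1}\gamma\tau)
&=(\tau\psi)(\gamma-1)(\tau e)-\psi(\gamma-1)e-(\gamma-1)c(\tau)\\
&=(\tau\psi-\psi)(\gamma-1)(\tau e),
\end{align*}
since $(\gamma-1)c(\tau)=\psi(\gamma-1)(\tau e-e)$. This proves the claim.

The extension $P$ corresponding to $\mathcal P$ is cut out in
$\Qp\oplus\Hom(I^\et/(I^\et)^{w+1}\otimes\cE,\cB)$ by equivariant linear
equations. As $D$ is an exact tensor functor, the lifts of $1$ in $D(P)$
are the maps $I\to\Hom(D(\cE),D(\cB))$ satisfying the same two conditions.
The action of $I$ on $\widetilde D$ is such a map. It respects the Hodge
filtrations, as in the proof of Lemma~\ref{conn}, so it is $\psi_{\Fil}$.
The map in the statement is therefore $\psi_0(a)$, and $\psi_0$ has degree
$0$.
\end{proof}

\section{The multiple index, local theory}\label{sec:loc}

Let $\mathcal R$ be $K((z))$ or the ring of analytic functions on an open
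annulus, and put $\partial=\partial/\partial\log z$ on
$\mathcal R[\log z]$. Let $F_1,\dots,F_n,H$ have differentials in
$\mathcal R\,\dd z$, so that $\partial F_j=\Res\dd F_j$. As auxiliary data
choose primitives $G_j$ of the forms $\prod_{k\ne j}F_k\,\dd H$, with
$G_1=H$ if $n=1$.

\begin{definition}
The \emph{multiple index} of these data is
\[
\pair{F_1,\dots,F_n;H}=\partial\int F_1\cdots F_n\,\dd H-\sum_{j=1}^n(\Res\dd F_j)\,G_j .
\]
\end{definition}

The differential of the right-hand side vanishes by the Leibniz rule for
$\partial$, so the index is a constant. It is multilinear, and symmetric in
the $F_j$.

\begin{lemma}\label{old}
For $n=1$ this is the double index $\pair{F_1,H}$ of
\cite[Section~4]{Be00b}. For $n=2$ it is the triple index of
\cite[Section~7]{BdJ}.
\end{lemma}

\begin{proof}
We check the properties that characterize those indices. For $n=1$ we have
$\pair{F;H}+\pair{H;F}=\partial(FH)-H\partial F-F\partial H=0$, and
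$\pair{F;H}=\Res F\dd H$ if $F$ is in $\mathcal R$. For $n=2$ the auxiliary
data of \cite{BdJ} satisfy $\int G\dd H+\int H\dd G=GH$, and likewise for
the other pairs. So
\[
\pair{F,G;H}+\pair{F,H;G}+\pair{G,H;F}
=\partial(FGH)-GH\partial F-FH\partial G-FG\partial H=0 .
\]
Finally, $\pair{F,G;H}=\pair{F;\int G\dd H}$ if $G$ is in $\mathcal R$.
\end{proof}

Suppose that $\mathcal R=K((z))$ and that the $\dd F_j$ and $\dd H$ have at
most simple poles. For any $G$, the number $c_z(\partial G)$ is the
coefficient of $z^{-1}\log^0(z)\,\dd z$ in $\dd G$. Applying $c_z$ to the
definition therefore gives
\begin{equation}\label{const}
\pair{F_1,\dots,F_n;H}=(\Res\dd H)\prod_jc_z(F_j)-\sum_j(\Res\dd F_j)\,c_z(G_j).
\end{equation}

\section{The multiple index, global theory}\label{sec:glob}

On the curve we take the same Vologodsky functions $G_j$ as auxiliary data
at all points, and denote the sum of the local indices by a subscript
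$\gl$. By the residue theorem it does not depend on the choice of the
$G_j$. This gives a meaning to \eqref{Tdef}, and \eqref{cup} reads
$\eta\cup\omega=-\pair{F_\omega,F_\eta}_\gl$. We need Besser's result
\cite[Proposition~3.4]{Be05} that
\begin{equation}\label{abel}
\pair{F_\eta,\log f}_\gl=0
\quad\text{for every meromorphic form $\eta$ and every $f$ in $F^*$.}
\end{equation}

Choose homogeneous elements $x_j$ of $I$ lifting a basis of $I/I^2$. By
\eqref{theta} and Lemma~\ref{degN} we can write uniquely
\[
\theta=\sum_j\theta_jx_j,
\]
with $\theta_j$ in $I$ homogeneous of degree $1-\deg x_j\le1$.

\begin{proposition}\label{thetaj}
\begin{enumerate}
\item For $\eta$ and $\eta'$ in $\Omega^1(U)$ we have
$\sum_j\eta(x_j)\eta'(\theta_j)=\pair{F_\eta,F_{\eta'}}_\gl$.
\item For every unit $f$ on $U$ and all $j$ we have $(\dlog f)(\theta_j)=0$.
\item If $\cV$ is a Tate sheaf, then the $\theta_j$ kill $D(\cV)$, and
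$\theta$ kills every extension, in either order, of $D(\cV)$ and a trivial
connection.
\end{enumerate}
\end{proposition}

\begin{proof}
The connection with $\Omega e=\eta e'$, $\Omega e'=\eta'e''$ and
$\Omega e''=0$ has the horizontal section
$s=e+F_\eta e'+(\int F_\eta\eta')e''$. We find
\[
N_ys=(\Res_y\eta)(e'+F_{\eta'}e'')+\pair{F_\eta,F_{\eta'}}_ye''.
\]
Summing over $y$ and comparing with $\theta s=\sum_j\theta_jx_js$ gives
(1). Part (2) follows from (1) and \eqref{abel}, on letting $\eta$ run
through the basis dual to the $x_j$.

By (2) and Lemma~\ref{conn}, $\theta_j$ maps $D(\cV^k)$ into
$D(\cV^{k+2})$, which is the sum of the parts of degree at least $k+2$. But
$\theta_j$ raises degrees by at most $1$. So it kills $D(\cV)$. In a
connection that contains $D(\cV)$ with trivial quotient, each $x_j$ maps
into $D(\cV)$, so $\theta$ acts as zero. The other case follows by duality:
$\partial_y$ is a derivation, so $\theta$ acts on a dual by minus the
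transpose.
\end{proof}

By Lemma~\ref{conn}, $D(\cK)=(V\otimes K)\oplus K\bt$ with
$\Omega a=\dlog(a)\,\bt$, and we identify $D(\cB_k)$ with
$D(\cK)^{\otimes k}$. Let $\ell(a)$ be primitives of the $\dlog a$, linear
in $a\in V$. Unless we say otherwise, $\ell=\log$. The functional
$a\mapsto-\ell(a)$, $\bt\mapsto1$ is horizontal, and we write $\chi$ for
any of its tensor powers. Let $o_{j,y}:\cB_k\to\cB_{k-1}$ be $\pr_j$
followed by $\ord_y:V\to\Q$. Since $\partial_y\ell(a)=\ord_y(a)$, the
Leibniz rule gives, for every section $u$ of $D(\cB_k)$,
\begin{equation}\label{leibniz}
\chi(\partial_yu)=\partial_y\chi(u)+\sum_{j=1}^k\chi(o_{j,y}u).
\end{equation}

For $\sigma=\sum h\otimes a_1\otimes\dots\otimes a_n$ in
$V^{\otimes(n+1)}$ we define connections
\[
D_\sigma=Ke_0\oplus D(\cB_n)\ \subset\ D_{\sigma,\omega}=Ke_{-1}\oplus D_\sigma
\]
by $\Omega e_0=\sum\dlog(h)\,a_1\otimes\dots\otimes a_n$ and
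$\Omega e_{-1}=\omega e_0$.

\begin{lemma}\label{index}
In $D_{\sigma,\omega}$ we have $\chi(\theta e_{-1})=(-1)^nT_\omega(\sigma)$.
\end{lemma}

\begin{proof}
Let $s=e_{-1}+F_\omega e_0+u$ be horizontal, so that
$\nabla u=F_\omega\,\Omega e_0$. Since $\theta$ kills $D_\sigma$ by
Proposition~\ref{thetaj}(3), we have $\theta e_{-1}=\theta s$. As $\omega$
has no residues, $\partial_ys=\partial_yu$. The function $\chi(u)$ is a
primitive of $(-1)^n\sum\prod_k\log(a_k)\,F_\omega\dlog h$. The $V$-valued
function $\chi(\pr_ju)$ is a primitive of
\[
(-1)^{n-1}\sum a_j\otimes\prod_{k\ne j}\log(a_k)\,F_\omega\dlog h .
\]
Now sum \eqref{leibniz} over $y$.
\end{proof}

Take $\sigma=a^{\otimes(n+1)}$, and let $\cK_a\subset\cK$ be the Kummer
sheaf of $a$. Then $D_\sigma$ is the connection of a Tate sheaf, namely a
pushout of the extension $\Sym^{n+1}\cK_a$ of $\Qp$ by $\Sym^n\cK_a(1)$.
Proposition~\ref{thetaj}(3) and Lemma~\ref{index} show that
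\begin{equation}\label{diag}
T_\omega(a^{\otimes(n+1)})=0\quad\text{for all $a$ in $\FQ$.}
\end{equation}

A \emph{Tate function} is a function $P=\lambda(s)$, where $s$ is a
horizontal section of some $D(\cV)$, trivialized as in Lemma~\ref{conn},
and $\lambda$ is a linear form on $D(\cV)$. Tate functions form an algebra
containing the logarithms of units, and their expansions lie in
$K[[z]][\log z]$. The function $N_yP=\lambda(N_ys)$ is the one with
expansion $\partial_yP$ at $y$.

\begin{proposition}\label{recip}
If $P$ is a Tate function and $\omega$ is holomorphic on $C$, then
$\sum_y\int_b^y(N_yP)\,\omega=0$.
\end{proposition}

\begin{proof}
Extend the connection to $D(\cV)\oplus Ke$ by adding $\lambda(x)\omega e$
to $\Omega x$. Then $s+Ge$ is horizontal for $G=\int P\omega$. We have
$N_y(s+Ge)=N_ys+G_ye$, where $G_y$ is a primitive of $(N_yP)\omega$ and
$G_y(y)=(\partial_yG)(y)=0$. By Proposition~\ref{thetaj}(3),
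$\sum_yG_y(b)=0$.
\end{proof}

The last result of this section is needed only for Corollary~\ref{conj}.

\begin{lemma}\label{ends}
Suppose $C$ has good reduction. In \eqref{Tdef} the sum over points may be
replaced by the sum over the annuli ends of any wide open space, in the
sense of \cite{BdJ}, that is disjoint from $Z$.
\end{lemma}

\begin{proof}
Let $e$ be the end lying in a residue disc $\Delta$. The derivation
$\partial$ on $e$ defines an element $N_e$ of $I$. The computation in
Lemma~\ref{index} applies equally to ends, so it suffices to show that
$N_e=\sum_{y\in Z\cap\Delta}N_y$.

Embed $\Delta$ in $\mathbb A^1$ by a coordinate. The complements of
$Z\cap\Delta$ in $\Delta$ and in $\mathbb A^1$ have the same de Rham
cohomology, computed with meromorphic forms. Hence they have the same
unipotent connections. Coleman continuation inside $\Delta$ does not depend
on the ambient curve, so we may compute on $\PP^1$, where $N_e=-N_\infty$.
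There $I/I^2$ has pure slope $-1$, so $I^2$ has slopes at most $-2$. By
\eqref{theta} and the proof of Lemma~\ref{degN}, $\theta=0$ on $\PP^1$, as
required.
\end{proof}

\section{A formula for the regulator}\label{sec:formula}

\begin{theorem}\label{formula}
Let $\epsilon$ be in $H^1(U,\cZ)$, where $\cZ=\cB_n/\Qp(n+1)$. Suppose that
its image in $H^1(U,\Qp(1))\otimes V^{\otimes n}$ is the Kummer class of
$\sigma\in V\otimes V^{\otimes n}$. Then, for $\omega$ of the second kind,
\[
(-1)^{n+1}\,r(\delta\epsilon)\cup\omega=T_\omega(\sigma).
\]
\end{theorem}

\begin{proof}
Put $\eta=r(\delta\epsilon)$. Apply Proposition~\ref{key} with $w=n+1$ to
$\cB_n$ and the extension $\cE$ with class $\epsilon$. By Lemma~\ref{conn},
$\widetilde D=D_\sigma$. The map
$x\mapsto\theta_jx-\eta(\theta_j)x_0e_w$ is homogeneous of degree at most
$1$. By Proposition~\ref{thetaj}(2) it maps $D(\cE^k)$ into
$D(\cB_n^{k+2})$ for all $k$. So it is zero. In other words, $\theta_j$
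kills $D(\cB_n)$ and sends $e_0$ to $\eta(\theta_j)e_w$.

In $D_{\sigma,\omega}$ we have $x_je_{-1}\equiv\omega(x_j)e_0$ modulo
$D(\cB_n)$. By Proposition~\ref{thetaj}(1),
\[
\theta e_{-1}=\sum_j\omega(x_j)\eta(\theta_j)\,e_w
=\pair{F_\omega,F_\eta}_\gl\,e_w=-(\eta\cup\omega)\,e_w .
\]
Since $\chi(e_w)=1$, Lemma~\ref{index} finishes the proof.
\end{proof}

We next bring in the polylogarithms. For the moment, choose $\ell(a)$ so
that the horizontal section $a+\ell(a)\bt$ of $D(\cK)$ has degree $0$ at
$b$. Then, at $b$, the functional $\chi$ on $D(\cB_k)$ is the projection
onto the part of degree $k+1$. Let $c$ in $H^1(U,\cB_k)$ be the class of a
Tate sheaf. Its connection has a unique horizontal section $s_c=e_0+u$,
with $u$ a section of $D(\cB_k)$, that has degree $0$ at $b$. Put
$\per(c)=\chi(u)$. This is linear in $c$, and its value at $b$ depends only
on the stalks at $b$.

\begin{proposition}\label{periods}
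We have $\ell=\log$ and $\per(\pol_k(g))=(-1)^{k-1}\Lf_k(g)$. Hence
$\Lf_k(g)$ is a Tate function, and $[g]_k\mapsto\Lf_k(g)$ is well defined
on $M_k(F)$. Moreover,
\begin{equation}\label{NL}
N_y\Lf_{k+1}(g)=k\,\ord_y(g)\,\Lf_k(g)\qquad(k\ge1).
\end{equation}
\end{proposition}

\begin{proof}
Write $P_k=\per(\pol_k(g))$. By Lemma~\ref{conn} and
Proposition~\ref{real}(1),
\[
P_1=\ell(1-g),\qquad\dd P_k=(-\ell(g))^{k-1}\dlog(1-g).
\]
For $c=\pol_{k+1}(g)$ with $k\ge1$, the section $N_ys_c$ has degree $1$ by
Lemma~\ref{degN}, so $\chi$ kills it. By \eqref{leibniz} this says that
\begin{equation}\label{NP}
\partial_yP_{k+1}=-k\,\ord_y(g)\,P_k .
\end{equation}
Let $g$ be non-constant and let $y$ be a zero of $g$. Then $\dd P_{k+1}$
lies in $K[[z]][\log z]\,\dd z$, so \eqref{NP} gives $P_k(y)=0$ for all
$k\ge1$.

For $k=1$ we conclude that $\ell(1-g)=\log(1-g)$. For any unit $a$ the
constant $\ell(a)-\log a$ depends only on $a(b)$, and it vanishes if
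$a(b)=1$. Every other value of $a(b)$ is $1-g(b)$ for some non-constant
$g$, and we may shrink $U$ around $b$. Hence $\ell=\log$.

For non-constant $g$, the functions $P_k$ and $(-1)^{k-1}\Lf_k(g)$ now have
the same differential and both vanish at $y$, so they are equal. As
$\pol_k(g)$ is induced by a universal class, $P_k(b)$ depends only on
$g(b)$. The equality follows for constant $g$ as well. Finally, \eqref{NL}
is \eqref{NP}.
\end{proof}

For a cocycle $\alpha$ and a point $y$ with parameter $z$, put
\begin{align*}
Q_y&=\sum_i\ord_y(1-g_i)\log(\bar f_i)\log^{n-1}(\bar g_i),\\
R_y&=n\sum_i\ord_y(f_i)\,c_z(\Lf_n(g_i))-Q_y .
\end{align*}
The tame symbol of $\{g,1-g\}$ is trivial, so
$\ord_y(1-g)\log\bar g=\ord_y(g)\log(\overline{1-g})$. Combining this with
\eqref{symm} for $k=n-1$, we obtain
\begin{equation}\label{QR}
Q_y=\sum_i\ord_y(f_i)\log^{n-1}(\bar g_i)\log(\overline{1-g_i}),\qquad
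R_y=n\sum_i\ord_y(f_i)\Lmod n(g_i(y)).
\end{equation}

\begin{lemma}\label{residue}
If $\beta$ is attached to $\alpha$, then $\Res_y\reg(\beta)=R_y$.
\end{lemma}

\begin{proof}
Put $\eta=r(\delta\epsilon(\alpha))$, and let $\cE$ have class
$\epsilon(\alpha)$. Take a horizontal section $s=e_0+u$ of
$D_{\sigma(\alpha)}$ whose image in $D(\cE)$ has degree $0$ at $b$. By
Proposition~\ref{key} and Lemma~\ref{degN}, the element
$N_ys-\eta(N_y)e_{n+1}$ has degree $1$. Hence
$\Res_y\eta=\chi(\partial_yu)$.

The function $\chi(u)$ is a primitive of
$(-1)^n\sum_i\log(f_i)\log^{n-1}(g_i)\dlog(1-g_i)$, so
$c_z(\partial_y\chi(u))=(-1)^nQ_y$. Since $o_{j,y}$ factors through $\cZ$,
Proposition~\ref{periods} gives
\[
\chi(o_{j,y}u)=\per(o_{j,y}\epsilon(\alpha))=(-1)^{n-1}\sum_i\ord_y(f_i)\Lf_n(g_i).
\]
Taking constant terms in \eqref{leibniz} yields
$\Res_y\eta=(-1)^{n+1}R_y$. Now use \eqref{sign}.
\end{proof}

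\section{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The map $\Psi''_\omega=T_\omega\circ\sigma$ is well defined. For a cocycle
$\alpha$, Proposition~\ref{real} and \eqref{symm} show that
Theorem~\ref{formula} applies to $\epsilon(\alpha)$ and $\sigma(\alpha)$.
The remaining assertions follow from Proposition~\ref{real}(2) and
\eqref{sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The function $\Lf_n(g)$ respects the relations of $M_n(F)$ by
Proposition~\ref{periods}. So does $\log^{n-1}(g)\log(1-g)$, which is a
linear function of $(1-g)\otimes g^{\otimes(n-1)}$. Hence $\Psi_\omega$ and
$\Psi'_\omega$ are well defined.

For holomorphic $\omega$ we may compute $T_\omega(\sigma(\alpha))$ by
\eqref{const}. After summation over $y$, each of the last $n$ terms there
is a linear function of $\sigma(\alpha)$, independent of the primitives
chosen. For a cocycle these $n$ contributions are equal by \eqref{symm}.
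Therefore
\[
\Psi''_\omega(\alpha)=\sum_yF_\omega(y)Q_y
-n\sum_{i,y}\ord_y(f_i)\,c_z\Big(\int F_\omega\,\dd\Lf_n(g_i)\Big).
\]
Substituting $\int F_\omega\,\dd\Lf_n(g)=F_\omega\Lf_n(g)-\int\Lf_n(g)\omega$
we get
\begin{equation}\label{final}
\Psi''_\omega(\alpha)=\Psi_\omega(\alpha)-\sum_yF_\omega(y)R_y .
\end{equation}
By \eqref{QR} this is $\Psi'_\omega(\alpha)$, so Theorem~\ref{thm3} gives
the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
If $\beta$ comes from $C$, then $\reg(\beta)$ has no residues. So all $R_y$
vanish by Lemma~\ref{residue}, and (2) follows from \eqref{final}. For a
coboundary the $R_y$ vanish too, as $\Lmod n(0)=\Lmod n(\infty)=0$. Thus
$\Psi_\omega$ kills coboundaries.

It remains to prove the second formula in (1). For $0\le k\le n-1$ put
\[
J_k=\sum_i\int_{(f_i)}\log^k(g_i)\Lf_{n-k}(g_i)\,\omega .
\]
Apply Proposition~\ref{recip} to
$P=\sum_i\log(f_i)\log^k(g_i)\Lf_{n-k}(g_i)$. By \eqref{symm} the $k+1$
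logarithms contribute equally to $N_yP$. Using \eqref{NL} we find
\[
(k+1)J_k+(n-k-1)J_{k+1}=0\qquad(0\le k\le n-2),
\]
so that $J_{n-1}=(-1)^{n-1}J_0$. For $k=n-1$ we have $\Lf_1(g)=\log(1-g)$,
and we find
\[
nJ_{n-1}+\sum_i\int_{(1-g_i)}\log(f_i)\log^{n-1}(g_i)\,\omega=0 .
\]
As $\Psi_\omega(\alpha)=nJ_0$, this is the required formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The first rule is a linear function of $\sigma([g]_n\otimes f)$, and so is
the term added to $\Psi'_\omega$ in the second. On
$([g]_n+(-1)^n[g^{-1}]_n)\otimes f$ the map $\sigma$ has the value
$g^{\otimes n}\otimes f$. The first rule visibly vanishes there. By
\eqref{inv} the second gives
\[
\frac1{n+1}\Big(\int_{(f)}\log^n(g)\,\omega+n\int_{(g)}\log(f)\log^{n-1}(g)\,\omega\Big),
\]
which is zero by Proposition~\ref{recip} for $P=\log(f)\log^n(g)$.

Now let $\alpha$ be a cocycle. The added term in (2) vanishes on $\alpha$
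by \eqref{symm}. By \eqref{diag} and polarization, $T_\omega$ kills the
symmetrization of $\sigma(\alpha)$. In view of \eqref{symm} this means that
\begin{equation}\label{swap}
\Psi''_\omega(\alpha)
+n\sum_iT_\omega\big(g_i\otimes(1-g_i)\otimes g_i^{\otimes(n-2)}\otimes f_i\big)=0 .
\end{equation}
Hence $\Psi'''_\omega(\alpha)=\frac n{n+1}(1+\frac1n)\Psi''_\omega(\alpha)
=\Psi''_\omega(\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conj}]
We first show that the rigid syntomic regulator of \cite{BdJ} on
$K_4^{(3)}(\cO)=K_4^{(3)}(F)$, paired with $\omega$, agrees with ours. Both
commute with finite extensions of $K$. Both kill the products $x\cup u$
with $x$ in $K_3^{(2)}(K)$ and $u$ in $\cO^*$. For theirs see
\cite[Section~9]{BdJ}. For ours, $\reg(x\cup u)$ is a multiple of
$\dlog u$ for any $u$ in $F^*$, and \eqref{abel} applies.

Let $\beta$ have non-zero boundaries $\beta_j\in K_3^{(2)}(K)$ at points
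$y_j$. After extending $K$, the Riemann--Roch and Bertini theorems give
$u_j$ in $\cO^*$ such that the points occurring in the divisors
$(u_j)-y_j$ have pairwise distinct reductions. Subtracting
$\pm\sum_j\beta_j\cup u_j$, we may assume that $\beta$ is defined on the
complement of points with distinct reductions. It extends to the complement
of the corresponding sections in the model, since $K_3^{(2)}$ of a smooth
curve over $\kappa$ vanishes (compare \cite[Section~2.2]{BdJ}). For the
complement of a relative normal crossings divisor in a smooth projective
scheme, the rigid syntomic regulator corresponds to the \'etale regulator
under the Bloch--Kato exponential; see \cite[Section~9]{Be00a} together
with \cite[Proposition~A.1]{EN} and \cite{NN}, and the summary in
\cite[Theorem~2.4.2]{KLZ}. The projection used in \cite{BdJ} is then given
by \eqref{cup}, as recalled at the end of Section~9 there. So the two
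pairings agree.

Theorems~1.9(1), 1.11, 1.12 and~1.13(1) for $F$ now follow from
Theorems~\ref{thm1}--\ref{thm4} and Lemmas~\ref{old} and~\ref{ends}. In
Theorem~1.9(2), the existence and uniqueness of the element on the complete
curve are in \cite[Section~2.4.3]{BdJ}. This element differs from the image
of $\alpha$ by products $x\cup u$, which do not contribute. The hypothesis
there says that $\sum_i\ord_y(f_i)[g_i(y)]_2=0$ in $\tM_2$ of the residue
field, with $[0]_2=[1]_2=[\infty]_2=0$. The function $\Lmod2$ is well
defined on $\tM_2$ by Proposition~\ref{periods} and \eqref{inv}, and it
vanishes at $0$, $1$ and $\infty$. So all $R_y$ vanish, and \eqref{final}
gives the formula.

Finally consider \eqref{corrected}, and write $h=1-g$. Its first line is a
linear function of $(h\wedge g)\otimes f$, so \eqref{corrected} is well
defined on $\tM_2(F)\otimes\FQ$. It suffices to evaluate it on a cocycle
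$\alpha$ of $\cM_{(3)}(F)$. Put $Q=\sum_yF_\omega(y)Q_y$ and
\[
W_1=\sum_i\int_{(h_i)}\log(g_i)F_\omega\dlog f_i,\qquad
W_2=\sum_i\int_{(g_i)}\log(h_i)F_\omega\dlog f_i .
\]
By \eqref{const} and \eqref{QR}, and then \eqref{symm} and \eqref{swap},
\[
Q-W_1-W_2=\sum_iT_\omega(f_i\otimes h_i\otimes g_i)=-\tfrac12\Psi''_\omega(\alpha).
\]
By \eqref{symm}, integration by parts and Theorem~\ref{thm1}(1),
\[
2W_1=\sum_i\int_{(h_i)}F_\omega\,\dd\big(\log(f_i)\log(g_i)\big)=Q-\Psi_\omega(\alpha).
\]
Using \eqref{final} we obtain
\[
W_1-W_2=-\Psi_\omega(\alpha)-\tfrac12\Psi''_\omega(\alpha)
=-\tfrac32\Psi''_\omega(\alpha)-\sum_yF_\omega(y)R_y .
\]
By \eqref{QR}, this says that \eqref{corrected} takes the value
$\Psi''_\omega(\alpha)$ on $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}]
Let $\cN=\bigoplus\cN^q(j)$ be the graded commutative differential algebra
of alternating cubical cycles over $F$. The Chern character identifies
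$K_4^{(3)}(F)$ with $H^2(\cN(3))$. Each $a$ in $F^*$ gives a cycle $(a)$ in
$\cN^1(1)$, and $(aa')-(a)-(a')$ lies in $\dd\cN^0(1)$. Totaro's curve
$(t,1-t,1-g/t)$, with a suitable sign, is an element $\Theta_g$ of
$\cN^1(2)$ with $\dd\Theta_g=(1-g)\cdot(g)$. We use two results.

First, Bolbachan's isomorphism \cite[Theorem~1.3]{Bol} sends the class of
$\sum_i\{g_i\}_2\otimes f_i$ to the class of any closed cycle obtained from
$\pm\sum_i\Theta_{g_i}\cdot(f_i)$ by adding products
$c\cdot(a)\cdot(a')$ with $c$ in $\cN^0(1)$. Second, by a theorem of
Spitzweck \cite[Section~5]{Lev}, there is an exact tensor functor from
finite cell modules over $\cN$ to geometric motives over $F$ with rational
coefficients. It preserves Tate objects and identifies $H^q(\cN(j))$ with
motivic cohomology.

Write $h_i=1-g_i$. Choose $u_j$ in $F^*$ forming a basis of a space $V$
that contains all $f_i$, $g_i$ and $h_i$. Put
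\[
\sigma=\frac16\sum_i\big(h_i\otimes(g_i\otimes f_i+f_i\otimes g_i)
-g_i\otimes(h_i\otimes f_i+f_i\otimes h_i)\big),
\]
and write $\sigma=\sum\sigma_{lkj}\,u_l\otimes u_k\otimes u_j$. Then
$\sigma_{lkj}=\sigma_{ljk}$, and
$T_\omega(\sigma)=\frac12\Psi'''_\omega(\sum_i[g_i]_2\otimes f_i)$. Since
$\sum_ih_i\wedge g_i\wedge f_i=0$, the image of $\sigma$ in
$\bigwedge^2V\otimes V$ is $\frac12\sum_i(h_i\wedge g_i)\otimes f_i$. Let
$m_{ij}$ be the coordinates of $f_i$ in the basis $u_j$. By adding products
$c\cdot(a)$ to $\sum_im_{ij}\Theta_{g_i}$ we therefore obtain elements
$Y_j$ with
\[
\dd Y_j=2\sum_{l,k}\sigma_{lkj}(u_l)\cdot(u_k).
\]
The cycle $\zeta=\sum_jY_j\cdot(u_j)$ is closed, and it represents
$\pm\beta$.

Let $\cK_\cN$ be the cell module with generators $v_j$ and $\bt$, and
$\dd v_j=(u_j)\bt$. In $\cK_\cN^{\otimes2}(1)$ the element
\[
\sum\sigma_{lkj}(u_l)\,v_k\otimes v_j+\frac12\sum_jY_j\,(v_j\otimes\bt+\bt\otimes v_j)
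\]
has differential $-\zeta\,\bt\otimes\bt$. So it defines a class of degree
$1$ in the quotient by $\bt\otimes\bt$, with boundary $-\zeta$. Pass to
motives, spread out over some $U$, and take $p$-adic realizations
\cite[Section~7.2]{CD}. Then $\cK_\cN$ becomes $\cK$, and we obtain a class
$\epsilon$ in $H^1(U,\cZ)$ that lies over $\sigma$ and satisfies
$\delta\epsilon=\pm\ch(\beta)$. Theorem~\ref{formula} completes the proof.
\end{proof}

\begin{thebibliography}{BdJ03}

\bibitem[AIK]{AIK} F.~Andreatta, A.~Iovita and M.~Kim, \emph{A $p$-adic
nonabelian criterion for good reduction of curves}, Duke Math. J.
\textbf{164} (2015).

\bibitem[BD]{BD} A.~Beilinson and P.~Deligne, \emph{Interpr\'etation
motivique de la conjecture de Zagier reliant polylogarithmes et
r\'egulateurs}, Proc. Sympos. Pure Math. \textbf{55}, Part~2 (1994).

\bibitem[Be00a]{Be00a} A.~Besser, \emph{Syntomic regulators and $p$-adic
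integration I: rigid syntomic regulators}, Israel J. Math. \textbf{120}
(2000).

\bibitem[Be00b]{Be00b} A.~Besser, \emph{Syntomic regulators and $p$-adic
integration II: $K_2$ of curves}, Israel J. Math. \textbf{120} (2000).

\bibitem[Be02]{Be02} A.~Besser, \emph{Coleman integration using the
Tannakian formalism}, Math. Ann. \textbf{322} (2002).

\bibitem[Be05]{Be05} A.~Besser, \emph{$p$-adic Arakelov theory}, J. Number
Theory \textbf{111} (2005); arXiv:math/0301029.

\bibitem[Be21]{Be21} A.~Besser, \emph{The syntomic regulator for $K_2$ of
curves with arbitrary reduction}, Progr. Math. \textbf{338} (2021), 75--89.

\bibitem[BdJ03]{BdJ03} A.~Besser and R.~de Jeu, \emph{The syntomic
regulator for the $K$-theory of fields}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{36} (2003), 867--924.

\bibitem[BdJ12]{BdJ} A.~Besser and R.~de Jeu, \emph{The syntomic regulator
for $K_4$ of curves}, Pacific J. Math. \textbf{260} (2012), 305--380;
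arXiv:1208.0516.

\bibitem[BK]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa
numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[Bol]{Bol} V.~Bolbachan, \emph{On Goncharov's conjecture in next to
Milnor degree}, arXiv:2404.06271.

\bibitem[CD]{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{\'Etale motives},
Compos. Math. \textbf{152} (2016).

\bibitem[Col]{Col} R.~Coleman, \emph{Dilogarithms, regulators and $p$-adic
$L$-functions}, Invent. Math. \textbf{69} (1982).

\bibitem[CdS]{CdS} R.~Coleman and E.~de Shalit, \emph{$p$-adic regulators
on curves and special values of $p$-adic $L$-functions}, Invent. Math.
\textbf{93} (1988).

\bibitem[DN]{DN} F.~D\'eglise and W.~Nizio\l, \emph{On $p$-adic absolute
Hodge cohomology and syntomic coefficients I}, Comment. Math. Helv.
\textbf{93} (2018).

\bibitem[EN]{EN} V.~Ertl and W.~Nizio\l, \emph{Syntomic cohomology and
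$p$-adic motivic cohomology}, Algebr. Geom. \textbf{6} (2019);
arXiv:1603.01705.

\bibitem[Hai]{Hain} R.~Hain, \emph{The de Rham homotopy theory of complex
algebraic varieties I}, $K$-Theory \textbf{1} (1987).

\bibitem[Hor]{Hor} I.~Horozov, \emph{Non-abelian reciprocity laws on a
Riemann surface}, Int. Math. Res. Not. (2011).

\bibitem[HW]{HW} A.~Huber and J.~Wildeshaus, \emph{Classical motivic
polylogarithm according to Beilinson and Deligne}, Doc. Math. \textbf{3}
(1998).

\bibitem[dJ95]{dJ95} R.~de Jeu, \emph{Zagier's conjecture and wedge
complexes in algebraic $K$-theory}, Compositio Math. \textbf{96} (1995).

\bibitem[dJ96]{dJ96} R.~de Jeu, \emph{On $K_4^{(3)}$ of curves over number
fields}, Invent. Math. \textbf{125} (1996).

\bibitem[dJ00]{dJ00} R.~de Jeu, \emph{Towards regulator formulae for the
$K$-theory of curves over number fields}, Compositio Math. \textbf{124}
(2000).

\bibitem[KL]{KL} E.~Katz and D.~Litt, \emph{$p$-adic iterated integration
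on semistable curves}, arXiv:2202.05340.

\bibitem[KLZ]{KLZ} G.~Kings, D.~Loeffler and S.~L.~Zerbes,
\emph{Rankin--Eisenstein classes for modular forms}, Amer. J. Math.
\textbf{142} (2020); arXiv:1501.03289.

\bibitem[Lev]{Lev} M.~Levine, \emph{Mixed motives}, Handbook of $K$-theory,
Springer, 2005.

\bibitem[NN]{NN} J.~Nekov\'a\v r and W.~Nizio\l, \emph{Syntomic cohomology
and $p$-adic regulators for varieties over $p$-adic fields}, Algebra Number
Theory \textbf{10} (2016).

\bibitem[Vol]{Vol} V.~Vologodsky, \emph{Hodge structure on the fundamental
group and its application to $p$-adic integration}, Mosc. Math. J.
\textbf{3} (2003); arXiv:math/0108109.

\end{thebibliography}

\end{document}
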